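# Removing the apparent gapless region from photoemission spectra of a $d_{x^2-y^2}$ superconductor with impurities

Claude

*Autonomous unpublished manuscript*

Impurity scattering and finite resolution make the gap seen by angle-resolved photoemission (ARPES) appear to vanish on an arc around the node of a $d_{x^2-y^2}$ order parameter (OP). We show that this distortion can be removed without a fit and without knowledge of the self-energy. The intensity is integrated across the Fermi surface, transformed to the time domain, and inserted into a Volterra equation. For a dispersion that is linear along the cut and any causal, momentum independent self-energy, the result is exactly $\Delta_\phi^2K(t)$, with the same $K$ at every Fermi surface angle $\phi$ and $K(t)/t\to1$ as $t\to0$. The Fermi function, the energy resolution and the momentum resolution normal to the Fermi surface drop out. The tangential resolution averages $\Delta_\phi^2$ over the window, up to a bounded relative error. The same kernel gives the leading edge shift near the node, and shows that every such self-energy reduces it. The remaining gapless region is due to counting noise and shrinks as the inverse fourth root of the number of counts. This exponent is shown to be optimal.

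PACS numbers: 74.25.Jb, 74.62.Dh, 74.72.-h, 79.60.-i

## I. INTRODUCTION

The way in which the gap closes at the node is a basic test of the pairing interaction in the cuprates. A linear zero, a U-shaped minimum[1] and a true arc of zero gap have different physical origins. ARPES can in principle tell them apart, but near the node the gap is smaller than both the scattering rate and the resolution.

Fehrenbacher[2] calculated the consequences within the self-consistent t-matrix approximation. For a strictly linear node, he found that the leading edge shift is essentially zero up to $\delta\phi=\pm7^\circ$ from the node at an impurity concentration $n_i=0.05$. Kordyuk *et al.*[3] later surveyed the leading edge numerically, and Norman *et al.*[4] showed that lifetime broadening also produces an arc in symmetrized spectra.

The most successful remedy has been the tomographic density of states of Reber *et al.*[5] (see also Ref. 6). The intensity is integrated along a cut normal to the Fermi surface and fitted to the Dynes formula,[7] an approach which continues to be developed.[8] It assumes a frequency independent pair-breaking rate, whereas strong impurities give a strongly frequency dependent one.[2] Inversions which avoid a model exist for tunneling[9,10] and for ARPES.[11,12] They work on the real frequency axis and need the intrinsic spectrum. A Gaussian resolution function must therefore be neglected or deconvolved approximately, since its exact inverse amplifies noise without bound.

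Here we show that neither a model nor a full deconvolution is needed. In the time domain the resolution is a multiplicative factor, which is harmless at short times. Because of causality, the non-linear step that separates the gap from the self-energy closes on any finite time interval. This closure is familiar from memory functions[13] and from inverse spectral theory.[14] To our knowledge its use for the gap, and the results derived from it below, are new.

Section II defines the model. Section III introduces the procedure and applies it to the pure superconductor, and section IV proves the main result for arbitrary impurity scattering. Section V treats the remaining resolution effects and the leading edge, and section VI the limit set by noise. The assumptions are discussed in section VII.

## II. SPECTRAL FUNCTION AND INTEGRATED INTENSITY

With $\hbar=k_B=1$, we write the intensity as in Ref. 2,

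$$I(\mathbf k,\omega)=M\int_{\delta\mathbf k}d\mathbf k'\int d\omega'\,R(\omega-\omega')f(\omega')A(\mathbf k',\omega'). \tag{1}$$

Here $f$ is the Fermi function at temperature $T$, and $R$ is a normalized Gaussian of standard deviation $\sigma$, with Fourier transform $\hat R(t)=e^{-\sigma^2t^2/2}$. The spectral function is $A=-\mathrm{Im}\,G(\omega+i0)/\pi$, where

$$G(z)=\frac{w+x}{w^2-x^2-\Delta_\phi^2},\qquad w=z-\Sigma_0(z),\qquad x=\xi+\Sigma_3(z). \tag{2}$$

We make two assumptions.

(i) Along a cut normal to the Fermi surface, $M$ and $\Delta_\phi$ are constant, and the band energy $\xi$ is linear and covers the whole real axis. This is the usual tomographic approximation.[5] Finite ranges are considered in section V. The function $\Delta_\phi$ is arbitrary.

(ii) The self-energies depend only on $z$, are analytic for $\mathrm{Im}\,z>0$, and obey

$$\mathrm{Im}(\Sigma_0\pm\Sigma_3)\le0,\qquad \Sigma_0(-z^*)=-\Sigma_0(z)^*,\qquad \lim_{y\to\infty}\Sigma_0(iy)/y=0. \tag{3}$$

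These conditions express causality and the Nambu structure. They do not require a particle-hole symmetric band. In particular, they hold for the t-matrix self-energy of Ref. 2 at any concentration and any finite potential $u$,

$$\Sigma_0\pm\Sigma_3=\frac{\pm n_i}{1/u-G_3\mp G_0}, \tag{4}$$

where the local propagators $G_0,G_3$ may contain the full band structure with its van Hove singularity. Local inelastic scattering is covered as well.

Let $\Omega=\sqrt{w^2-\Delta_\phi^2}$ with $\mathrm{Im}\,\Omega>0$, and $g=w/\Omega$. Then

$$G=\frac12\left[\frac{g+1}{\Omega-x}+\frac{g-1}{\Omega+x}\right].$$

Subtracting $\Delta_\phi^2\geq0$ under the root cannot lower its imaginary part, so $\mathrm{Im}\,\Omega\ge\mathrm{Im}\,w>|\mathrm{Im}\,\Sigma_3|$. Both denominators thus lie in the upper half plane, and the inverse of each integrates over $\xi$ to $-i\pi$. We obtain the standard result

$$N(\omega)\equiv\int d\xi\,A=\mathrm{Re}\,g(\omega+i0),\qquad g^{-2}-1=-\frac{\Delta_\phi^2}{w^2}. \tag{5}$$

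The asymmetric part $\Sigma_3$ has disappeared. By (3), $g(-z^*)=g(z)^*$, so $N$ is even in $\omega$ although $A(k_F,\omega)$ in general is not.

Integrating (1) along the cut also removes the normal extent of the momentum window. After normalizing to unity at large binding energy, we are left with

$$F(\omega)=\int d\omega'\,R(\omega-\omega')f(\omega')\langle N(\omega')\rangle, \tag{6}$$

where $\langle\cdots\rangle$ averages over the values of $\Delta_\phi$ in the tangential window. Since $f(\omega)+f(-\omega)=1$, symmetrization[15] eliminates the Fermi function:

$$S(\omega)\equiv F(\omega)+F(-\omega)=\int d\omega'\,R(\omega-\omega')\langle N(\omega')\rangle. \tag{7}$$

We neglect the tangential width until section V.

## III. SUPERCONDUCTING GAP

Write $\mathcal L[v](z)=\int_0^\infty e^{izt}v(t)\,dt$ and $(v_1*v_2)(t)=\int_0^tv_1(s)v_2(t-s)\,ds$, and let $v^{*j}$ be the $j$-fold convolution. We shall verify below that

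$$g=1+\mathcal L[m]\qquad(\mathrm{Im}\,z>|\Delta_\phi|), \tag{8}$$

with a real continuous $m(t)$ and an absolutely convergent integral.

Let $\psi$ be real on the real axis, and analytic with Gaussian decay in a strip $0\le\mathrm{Im}\,z\le\eta$, where $\eta>|\Delta_\phi|$. We move the contour of $\int\psi\,(g-1)\,dz$ to $\mathrm{Im}\,z=\eta$, insert (8), and exchange the integrals. Moving the contour back and taking the real part gives

$$\int d\omega\,\psi(\omega)[N(\omega)-1]=\int_0^\infty dt\,m(t)\int d\omega\,\psi(\omega)\cos\omega t. \tag{9}$$

Choosing for $\psi$ the resolution function, we find

$$S(\omega)-1=\int_0^\infty dt\,\hat R(t)\,m(t)\cos\omega t. \tag{10}$$

The procedure consists of two steps, both restricted to an interval $0\le t\le\tau$ of our choice.

(i) Invert the cosine transform (10):

$$m(t)=\frac2\pi\,e^{\sigma^2t^2/2}\int_0^\infty d\omega\,[F(\omega)+F(-\omega)-1]\cos\omega t. \tag{11}$$

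This removes the energy resolution exactly, with an amplification of at most $e^{\sigma^2\tau^2/2}$.

(ii) Solve the linear Volterra equation

$$q+p+p*q=0,\qquad p=2m+m*m. \tag{12}$$

Its unique solution is

$$q=\sum_{j\ge1}(-1)^j(j+1)\,m^{*j}. \tag{13}$$

The series converges for every $t$, because $|m^{*j}(t)|\le(\max_{[0,t]}|m|)^jt^{j-1}/(j-1)!$. The value $q(t)$ involves $m(s)$ only for $s\le t$. *The long times, at which the analyzer has destroyed the information, are never needed.*

The second step is stable. Suppose that two inputs differ by at most $\epsilon$ on $[0,t]$, and that both satisfy $\int_0^t|m|\le\lambda<1$. Their $j$-th convolution powers then differ by at most $j\lambda^{j-1}\epsilon$, so that

$$|\delta q(t)|\le\frac{2\epsilon}{(1-\lambda)^3}. \tag{14}$$

To identify $q$, note that (12) is the statement $(1+\mathcal L[m])^2(1+\mathcal L[q])=1$. Together with (5), this gives

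$$\mathcal L[q]=-\Delta_\phi^2/w^2. \tag{15}$$

In the pure case $w=z$, and (8) holds with the Bessel function $m=-\Delta_\phi J_1(\Delta_\phi t)$. Equation (15) then yields $q(t)=\Delta_\phi^2\,t$. The data collapse onto a straight line whose slope is the squared OP, however small the gap is compared with $\sigma$ and $T$.

## IV. IMPURITY EFFECTS

Our main result is that, for every self-energy obeying (3), the function obtained from the data through (11) and (12) factorizes:

$$\boxed{\,q(t,\phi)=\Delta_\phi^2\,K(t)\,} \tag{16}$$

The kernel $K$ is independent of $\phi$ and satisfies

$$|K(t)|\le t,\qquad K(t)\ge t\left[1-3t\,|\Sigma_0(i/t)|\right]. \tag{17}$$

To prove this, we observe that $1/w$ maps the upper half plane into the lower one and behaves as $1/z$ at $i\infty$. By the Herglotz representation, $1/w=\int\mu(d\varepsilon)/(z-\varepsilon)$ with a probability measure $\mu$, which is even by (3). Define

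$$a(t)=\int\mu(d\varepsilon)\cos\varepsilon t,\qquad K=a*a. \tag{18}$$

Then $1/w=-i\mathcal L[a]$ and $-1/w^2=\mathcal L[K]$. Since $|a|\le1$, we have $|K|\le t$ and $|K^{*j}|\le t^{2j-1}/(2j-1)!$. Expanding $g=(1+\Delta_\phi^2\mathcal L[K])^{-1/2}$ gives

$$m=\sum_{j\ge1}\binom{-1/2}{j}\Delta_\phi^{2j}K^{*j}. \tag{19}$$

The $j$-th term is bounded by $\Delta_\phi^{2j}(t/2)^{2j-1}/[j!(j-1)!]$. These bounds sum to $|\Delta_\phi|I_1(|\Delta_\phi|t)$, where $I_\nu$ denotes a modified Bessel function. This establishes (8), and (16) follows from (15).

For the lower bound in (17), we use $a(s)a(s')\ge1-[1-a(s)]-[1-a(s')]$ in (18):

$$\frac{K(t)}{t}\ge1-2\int\mu(d\varepsilon)\left(1-\frac{\sin\varepsilon t}{\varepsilon t}\right).$$

Now $1-\sin v/v\le\frac32v^2/(1+v^2)$. For $v^2\le8$ the left side is at most $v^2/6$, and for $v^2\ge8$ it is at most $1+1/\pi<4/3$. Finally, with $y=1/t$, the representation of $1/w(iy)$ gives

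$$\int\mu(d\varepsilon)\frac{\varepsilon^2}{\varepsilon^2+y^2}=\frac{|\Sigma_0(iy)|}{y+|\Sigma_0(iy)|}\le t\,|\Sigma_0(i/t)|,$$

which completes the proof.

Equation (16) has three consequences.

(i) *The shape of the gap is exact at finite time.* For a reference cut $\phi_0$ with non-zero gap, and any $t$ with $K(t)\neq0$,

$$\left|\frac{\Delta_\phi}{\Delta_{\phi_0}}\right|=\sqrt{\frac{q(t,\phi)}{q(t,\phi_0)}}. \tag{20}$$

A linear node is reproduced as a linear node, and a true arc as an arc of the correct length, for any $n_i$ and $u$. The right side must be independent of $t$, which tests the assumptions.

(ii) *The magnitude is bracketed.* By (17), $q(t)/t$ is always a lower bound on $\Delta_\phi^2$, and converges to it as $t\to0$. For the t-matrix, $G_0$ is imaginary and $G_3$ is real on the imaginary axis. Hence (4) gives $|\Sigma_0(iy)|\le n_i/|G_0(iy)|$, which bounds the relative error uniformly in $u$, including at resonance. The limit $t\to0$ fixes one overall constant, and needs to be taken on only one cut.

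(iii) *Scattering is identified unambiguously.* If $|K(t)|=t$ at some $t>0$, continuity forces $a=1$ on $[0,t]$. Then $\mu$ is concentrated at zero and $\Sigma_0\equiv0$. Thus $q(t)$ is a straight line if and only if there is no scattering. This makes the "slope problem" of Ref. 2 into an exact criterion.

The Dynes fit corresponds to the special case $w=z+i\Gamma$, $K=te^{-\Gamma t}$. In contrast, the simple model $\Sigma_0=\gamma^2/w$ of resonant scattering gives $K=2J_2(2\gamma t)/(\gamma^2t)$, which oscillates. Equation (20) treats both alike.

Extended impurities[8,16] make the self-energy depend on $\phi$, and add an anomalous part $\Sigma_1(\phi,z)$ to the gap. Suppose that the matrix self-energy is causal, has the Nambu symmetry, and is bounded away from the real axis. Causality keeps the two poles of $G$ on opposite sides of the real $\xi$ axis, so (5) persists. Section III then applies for sufficiently large $\eta$ and gives

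$$\mathcal L[q]=-(\Delta_\phi+\Sigma_1)^2/w^2.$$

We invert the terms containing $\Sigma_1$ along $\mathrm{Im}\,z=1/t$. On this line $|e^{-izt}|=e$, and Parseval's formula with $|a|\le1$ gives $\int|w|^{-2}d\omega\le\pi t$. Therefore

$$|q-\Delta_\phi^2K_\phi|\le e\,t\left(|\Delta_\phi|s_1+s_1^2/2\right),\qquad s_1=\sup_{\mathrm{Im}\,z=1/t}|\Sigma_1|, \tag{21}$$

where $K_\phi$ obeys (17) on each cut. The ratio (20) is then no longer exact at finite $t$. The initial slope of $q$ is still $\Delta_\phi^2$, provided $\Sigma_1$ vanishes at large $\mathrm{Im}\,z$.

## V. RESOLUTION EFFECTS AND THE LEADING EDGE

We return to a momentum independent self-energy and restore the tangential window. Equation (11) now delivers $\langle m\rangle$. Let $D=\langle\Delta^2\rangle$ and $V=\langle\Delta^4\rangle-D^2$, and let $\Delta_m$ be the largest $|\Delta|$ in the window. Then

$$|q(t)-DK(t)|\le\tfrac38\,Vt^3\qquad(\Delta_mt\le1). \tag{22}$$

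To see this, regard (19) as a function of $\Delta^2$. The termwise bounds show that its second derivative is at most $I_1(1)\,t^3/4$ in modulus. By Taylor's theorem, $\langle m\rangle$ differs from the value of $m$ at $\Delta^2=D$ by at most $\epsilon=I_1(1)Vt^3/8<0.071\,Vt^3$. Both functions satisfy $\int_0^t|m|\le I_0(1)-1<0.267$, and (14) gives (22).

The error is a relative one. If $|\Delta|$ varies by at most $r$ across the window, then

$$V\le\left\langle(\Delta^2-\langle|\Delta|\rangle^2)^2\right\rangle\le r^2\left\langle(|\Delta|+\langle|\Delta|\rangle)^2\right\rangle\le4r^2D.$$

Thus $q(t)>0$ at short times unless the OP vanishes throughout the window.

For a circular window over which the gap varies linearly by $\pm d$, one finds $D=\Delta_\phi^2+d^2/4$ and $V=\Delta_\phi^2d^2+d^4/16\le d^2D$. The offset $d^2/4$ is measured on the nodal cut. Reference 2 used $\sigma=7$ meV, a window radius $0.036\pi$ in lattice units and a maximum gap of 30 meV, so that $d\le2.4$ meV. For $1/t=14$ meV, (22) covers the whole region $\delta\phi=\pm7^\circ$. The error in $q/t$ is then below 1.2% of $D$, and the amplification factor in (11) is 1.13.

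Finite measuring ranges also give errors proportional to $\Delta_\phi^2$. Assume a finite residual scattering, $|w|\ge\gamma_0>0$ in the upper half plane, and let $\Delta_\phi^2\le\gamma_0^2/2$. Then (5) implies $|N-1|\le\Delta_\phi^2/|w|^2$. Cutting off (11) at $\omega_c$ changes $m$ by at most

$$\frac{2\Delta_\phi^2}{\pi\hat R(t)}\int_{\omega_c}^\infty d\omega\int d\omega'\,\frac{R(\omega-\omega')}{|w(\omega')|^2},$$

and the double integral is close to $1/\omega_c$ once $w\simeq\omega$.

If the cut ends at $|\xi|=W$, the gap independent part of the missing intensity is removed by subtracting the nodal cut. At frequencies where $W\ge2(|w|+|\Sigma_3|+|\Delta_\phi|)$, Eq. (2) gives $|G-G_{\Delta=0}|\le8\Delta_\phi^2/|\xi|^3$ for $|\xi|>W$. The remaining part is therefore at most $8\Delta_\phi^2/(\pi W^2)$. To first order in $\Delta_\phi^2$, both truncations alter $K$ in the same way on every cut, and cancel in (20).

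Next we show how the leading edge is related to $K$. The function $F$ is the energy distribution curve for a window that is wide in the normal direction. As in Ref. 2, let $-\Delta_{sh}$ be the energy at which it reaches half its maximum, and let $N_R$ be the resolution broadened Fermi function. At fixed $T>0$, $\sigma$ and self-energy, we find for $\Delta_m\to0$

$$\Delta_{sh}=\kappa D+o(D),\qquad \kappa=\frac1{4|N_R'(0)|}\int_0^\infty dt\,e^{-\sigma^2t^2/2}K(t). \tag{23}$$

For the derivation, take $\psi(\omega')=R(\omega-\omega')f(\omega')$ in (9), and call its cosine transform $\Phi_\omega(t)$. Shifting the contour by $i\pi T/2$, where $|f|\le1$, shows that $|\Phi_\omega(t)|\le Ce^{-\pi Tt/2}$ uniformly in $\omega$. The terms $j\ge2$ in (19) sum to at most $\Delta^4t^3e^{|\Delta|t}/16$. Hence, uniformly in $\omega$,

$$F=N_R+Dh+O(\langle\Delta^4\rangle),\qquad h(\omega)=-\frac12\int_0^\infty dt\,K(t)\Phi_\omega(t).$$

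As $\omega\to-\infty$, $\Phi_\omega-\hat R\cos\omega t\to0$. Dominated convergence and the Riemann-Lebesgue lemma then give $h\to0$. Since $N_R$ is close to 1 only in this same limit, $\sup F=1+o(D)$. The half-height condition becomes $N_R'(0)\,\omega+Dh(0)=o(D)$, and $\Phi_0=\hat R/2$ gives (23).

Equation (23) identifies the super-linear behavior found numerically in Ref. 2 as a quadratic law in the wide window limit. By consequence (iii) of section IV,

$$|\kappa|<\kappa_{\rm pure}=\frac{1}{4\sigma^2|N_R'(0)|}$$

for *every* non-zero $\Sigma_0$. The flattening of the leading edge by impurities is therefore a general consequence of causality. For a constant rate with $\Gamma\gg\sigma\gg T$, one has $\kappa\simeq\sqrt{2\pi}\,\sigma/(4\Gamma^2)$. In this regime a better energy resolution makes the node look even flatter.

## VI. COUNTING NOISE

It remains to ask how small a gap can be distinguished from zero. We keep the assumption $|w|\ge\gamma_0$ and neglect the tangential width. The measured energies $\omega_j$ on one cut form a Poisson process of intensity $\rho F(\omega)$, where $\rho$ is the number of counts per unit energy on the plateau.

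For a smooth function $\theta$ supported inside $(0,\tau)$, consider

$$X=\sum_j\chi(\omega_j),\qquad \chi(\omega)=\int_0^\tau dt\,\frac{\theta(t)}{\hat R(t)}\cos\omega t.$$

This is a smoothed version of (11). The function $\chi$ is even, decays rapidly and has zero integral. Equations (7), (10) and (19), with Parseval's formula, give

$$\overline X=\frac{\pi\rho}2\int\theta\,m\,dt=-\frac{\pi\rho}4\Delta_\phi^2\int\theta K\,dt+O(\rho\Delta_\phi^4),$$

$$\mathrm{Var}\,X=\frac\rho2\int\chi^2S\,d\omega=\frac{\pi\rho}2\int\frac{\theta^2}{\hat R^2}\,dt+O(\rho\Delta_\phi^2).$$

The mean vanishes at $\Delta_\phi=0$ for any $\rho$, $T$ and self-energy. By the Cauchy-Schwarz inequality, the signal-to-noise ratio is largest when $\theta$ approaches a multiple of $\hat R^2K$. The shape of $K$ is available from another cut through (16). To leading order, the ratio then equals $(\Delta_\phi/\Delta_*)^2$, where

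$$\Delta_*=\left[\frac{\pi\rho}8\int_0^\infty dt\,K(t)^2e^{-\sigma^2t^2}\right]^{-1/4}. \tag{24}$$

For a linear node the unresolved angular region thus shrinks as $\rho^{-1/4}$. A constant rate $\Gamma\gg\sigma$ gives $\Delta_*=(32\Gamma^3/\pi\rho)^{1/4}$. For $\Gamma=10$ meV and $\rho=10^4$ per meV this is 1.0 meV, and (24) gives about 1.2 meV at $\sigma=7$ meV. Both correspond to roughly one degree in Bi2212.

No other analysis can improve the exponent. We use Pinsker's inequality:[17] if two distributions have relative entropy $\mathcal H$, the two error probabilities of any test between them add up to at least $1-\sqrt{\mathcal H/2}$. Blurring the recorded events cannot increase $\mathcal H$, so it suffices to consider an ideal analyzer. We also grant the observer full knowledge of the self-energy.

For the integrated spectra, the Poisson intensities with and without a gap are $\rho fN$ and $\rho f$. Since $N$ is even and $N-1=\frac12\Delta_\phi^2\,\mathrm{Re}\,w^{-2}+O(\Delta_\phi^4|w|^{-4})$,

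$$\mathcal H=\frac\rho2\int d\omega\,(N\ln N-N+1)=\frac{\pi\rho\Delta_\phi^4}{16}\int_0^\infty K^2dt\;\left[1+O(\Delta_\phi^2/\gamma_0^2)\right]. \tag{25}$$

The integral is finite: $\mu$ has a bounded density, so $1/w$ is square integrable as well as bounded. To leading order, the error probabilities add up to at least $1-\frac12(\Delta_\phi/\Delta_*^0)^2$, where $\Delta_*^0$ is (24) at $\sigma=0$. The upper and lower limits have the same exponent, and are governed by the same scale when scattering dominates the resolution.

Keeping the momentum dependence along the cut does not change the exponent either. It is enough to show this for $w=\omega+i\Gamma$ and $\Sigma_3=0$. Put $\alpha=w-\xi$ and $\beta=w+\xi$, and let $A_0=\Gamma/(\pi|\alpha|^2)$ be the spectral function without a gap. For $\Delta_\phi^2\le\Gamma^2/2$, Eq. (2) gives $|A-A_0|\le2\Delta_\phi^2/(\pi|\alpha|^2|\beta|)$. Using $v\ln v-v+1\le(v-1)^2$ and $f\le1$,

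$$\mathcal H\le\rho\int d\omega\,d\xi\,\frac{(A-A_0)^2}{A_0}\le\frac{4\rho\Delta_\phi^4}{\pi\Gamma}\int\frac{d\omega\,d\xi}{|\alpha\beta|^2}=\frac{2\pi\rho\Delta_\phi^4}{\Gamma^3}. \tag{26}$$

A gap much smaller than $(\Gamma^3/\rho)^{1/4}$ therefore cannot be detected on such a cut by any method. The fourth root arises because the spectra depend on $\Delta_\phi^2$, as in the problem of resolving two nearby components of a mixture.[18]

## VII. CONCLUSION

We have shown that the extended gapless region found in Ref. 2 is a property of the leading edge, and that the information it hides remains in the spectra. A cosine transform and a Volterra equation on a finite time interval give $\Delta_\phi^2K(t)$. This determines the shape of the gap exactly and brackets its size, for any causal momentum independent self-energy. Unlike the Dynes fit, the procedure assumes no line shape. Unlike the real frequency inversions, it removes the energy resolution with bounded amplification. The only unavoidable gapless region is statistical, and its width scales as $\rho^{-1/4}$.

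The limits of these results should be kept in mind. Exactness refers to the model of section II. We have not bounded the effects of band curvature, of a variation of the gap or the matrix element along the cut, or of an extrinsic background. The method is thus intended for the near-nodal region, and not for the saddle point. The absolute scale refers to the energies reached in the measurement, so a renormalization from much higher energies is absorbed into $\Delta_\phi$. The ratio (20) is unaffected by it. The numbers quoted above are evaluations of the formulas, and no measured or simulated spectra have been analyzed.

A natural first application would be a series of samples with controlled disorder. If the flat gap near the node is caused by point defects, (20) should give a linear node in all of them, while $K(t)$ bends away from a straight line. A U-shape that survives in a $t$-independent ratio (20) belongs, within this model, to the OP itself.

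[1] J. Mesot et al., Phys. Rev. Lett. **83**, 840 (1999).

[2] R. Fehrenbacher, arXiv:cond-mat/9603117 (1996).

[3] A. A. Kordyuk, S. V. Borisenko, M. Knupfer, and J. Fink, Phys. Rev. B **67**, 064504 (2003).

[4] M. R. Norman et al., Phys. Rev. B **76**, 174501 (2007).

[5] T. J. Reber et al., Nature Phys. **8**, 606 (2012); Phys. Rev. B **87**, 060506 (2013).

[6] D. V. Evtushinsky et al., Phys. Rev. B **79**, 054517 (2009).

[7] R. C. Dynes, V. Narayanamurti, and J. P. Garno, Phys. Rev. Lett. **41**, 1509 (1978).

[8] F. Herman and R. Hlubina, arXiv:1701.04430; F. Herman, L. Gelenekyová, H. Havranová, and R. Hlubina, arXiv:2602.02097.

[9] A. A. Galkin, A. I. D'yachenko, and V. M. Svistunov, Sov. Phys. JETP **39**, 1115 (1974).

[10] D. Kavický, F. Herman, and R. Hlubina, arXiv:2112.09731; T. Bzdušek and R. Hlubina, arXiv:1401.5598. The algebraic relation between $g$ and the gap function in Eq. (5) is the basis of these inversions.

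[11] M. R. Norman et al., Phys. Rev. B **60**, 7585 (1999).

[12] J. M. Bok et al., Sci. Adv. **2**, e1501329 (2016).

[13] B. J. Berne and G. D. Harp, Adv. Chem. Phys. **17**, 63 (1970).

[14] B. Simon, Ann. Math. **150**, 1029 (1999).

[15] M. R. Norman et al., Nature **392**, 157 (1998).

[16] L. Zhu, P. J. Hirschfeld, and D. J. Scalapino, Phys. Rev. B **70**, 214503 (2004).

[17] A. B. Tsybakov, *Introduction to Nonparametric Estimation* (Springer, New York, 2009), Chap. 2.

[18] J. Chen, Ann. Statist. **23**, 221 (1995).
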